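\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\sh}{\mathsf{S}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Ent}{Ent}

\title{Degenerate discrete heat equations and application to the critical moment of the waiting time for random walks among dynamical conductances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We study the random walk on $\Z^d$ among bounded, ergodic, time-dependent conductances which may vanish over long periods. Biskup and Rodriguez asked which moments of the time $T$ that an edge needs to accumulate unit conductance guarantee an invariance principle. A moment of order larger than $4d$ was known to suffice, or larger than $3$ when $d=1$. We first prove a deterministic bound on the time oscillation of solutions to the heat equation. From it we deduce the quenched invariance principle under any moment of order larger than $2-2/(d+2)$. Finally we build subdiffusive environments in which $T$ has all moments of order less than $2-2/d$, and less than $6/5$ when $d=2$. Thus the critical order is $2-2/d+O(d^{-2})$, and the second moment is the optimal power moment valid in all dimensions.

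\begin{center}{\bf Keywords}\end{center}
Degenerate Parabolic Equation; Dynamical Random Conductances; Homogenization; Quenched Invariance Principle; Subdiffusivity.

\begin{center}{\bf AMS Mathematics Subject Classification}\end{center}
60K37 (Processes in random environments); 60F17 (Invariance principles); 35K65 (Degenerate parabolic equations); 35B27 (Homogenization).
\end{abstract}

\section{Introduction and results}
In many media, diffusion is switched off for part of the time. Examples are dynamical percolation, the walks attached to interface models with degenerate convex potentials, and a seabed which only moves when the tide is strong enough. For random walks among time-dependent conductances which stay positive, the invariance principle was obtained under moment conditions by Andres, Chiarini, Deuschel and Slowik \cite{ACDS} and, on the line, by Biskup \cite{Bi}. Vanishing conductances were treated by Mourrat and Otto \cite{MO} for heat kernel bounds, and by Biskup and Rodriguez \cite{BR} and Biskup and Pan \cite{BP} for the invariance principle. The aim of this paper is to find how long the edges may stay closed before diffusive behavior is lost.

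Let $a_t(e)=a_t(x,y)$ be the conductance at time $t\in\R$ of the nearest-neighbor edge $e=\{x,y\}$ of $\Z^d$, $d\ge1$. The walk $X$ starts from the origin at time $0$ and has generator
\begin{equation}\label{gen}
L_tu(x)=\sum_{y\sim x}a_t(x,y)\big(u(y)-u(x)\big).
\end{equation}
We write $\sh_{t,x}$ for the space-time shifts, and we assume that
\begin{equation}\label{hyp}
\left\{\begin{array}{l}
0\le a_t(e)\le 1,\text{ and $a_t(e)$ is jointly measurable in $t$ and in the environment},\\
\text{the law $\PP$ of $a$ is invariant and ergodic under }(\sh_{t,x})_{t\in\R,\,x\in\Z^d}.
\end{array}\right.
\end{equation}
The waiting time of the edge $e$ is
\begin{equation}\label{T}
T_e(t)=\inf\Big\{s\ge0:\int_t^{t+s}a_r(e)\,dr\ge1\Big\}\ge 1,\qquad T_e=T_e(0).
\end{equation}
We say that the \emph{quenched invariance principle} holds if, for $\PP$-almost every $a$, the process $(n^{-1}X_{n^2t})_{t\ge0}$ converges in law to a Brownian motion with a deterministic positive definite covariance matrix. Let $q_c(d)$ be the infimum of the exponents $q$ such that it holds for every law satisfying (\ref{hyp}) and
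\begin{equation}\label{mom}
\E\,T_e^q<\infty\quad\text{for every edge }e.
\end{equation}

To our knowledge, the best upper bounds available are $q_c(d)\le4d$ for $d\ge2$ \cite[Theorem 1.2]{BR} and $q_c(1)\le3$ \cite{BP}. Layered static conductances, for which $T_e=1/a(e)$, show that $q_c(d)\ge1$. Biskup and Rodriguez \cite[Problem 1.3]{BR} ask for sharp moment conditions on $T_e$, for the quenched as well as for the annealed statement. The question is raised again in \cite{BP}.

\medskip
We now state our results. We orient the edges in the positive coordinate directions, write $\nabla u(e)$ for the increment of $u$ along $e$, and set
\begin{equation}\label{beta}
\beta=2-\frac2{d+2},\qquad \D_t(u)=\sum_ea_t(e)|\nabla u_t(e)|^2,\qquad
\osc_Iu(x)=\max_{s,t\in I}|u_t(x)-u_s(x)|.
\end{equation}
The first result is deterministic and requires no lower bound on the conductances.

\begin{theorem}\label{th1}
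Let $a$ be measurable with values in $[0,1]$, and let $I$ be a compact interval of length $\tau\ge1$. Assume either that $u$ solves one of the equations $\partial_tu=\pm L_tu$ on $I$, or that $u=\sqrt p$ where $p\ge0$ solves $\partial_tp=L_tp$. Then, for a constant $C$ depending only on $d$,
\begin{equation}\label{main}
\sum_x\big(\osc_Iu(x)\big)^2\le C\,\tau^{\beta-1}\log(2\tau)\int_I\D_t(u)\,dt.
\end{equation}
\end{theorem}

For $\partial_tu=\pm L_tu$, the Cauchy--Schwarz inequality gives (\ref{main}) with the factor $\tau$. The gain of a power of $\tau$ is what brings the exponent below $2$ in the homogenization result.

\begin{theorem}\label{th2}
Under assumptions (\ref{hyp}) and (\ref{mom}) with $q>2-2/(d+2)$, the quenched invariance principle holds.
\end{theorem}

\begin{remark}
The proof follows the scheme used by Faye, Fr\'enod and Seck \cite{FFS} for a seabed equation whose diffusion is only known to act during a window of each tide. The energy controls the gradient inside the window, and the equation carries this control to the remaining times. The resulting bound survives the removal of a damping $\mu$ and then of a viscosity $\nu$. Here every edge has its own random window, and theorem \ref{th1} measures the cost of leaving it. On the lattice, estimates of this type originate in \cite[Proposition 4.6]{MO} and underlie \cite{BR,BP}.

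In place of the Moser iteration of \cite{ACDS,BR}, we use Nash's coupled bounds on the entropy and the first moment \cite{Nash}. Barlow and Deuschel \cite{BD} and T\'oth \cite{Toth} used such bounds for walks in static environments.
\end{remark}

The last result shows that, as soon as $d\ge2$, time dependence can slow the walk down much more than the static examples suggest. We set
\begin{equation}\label{qminus}
q_-(1)=1,\qquad q_-(2)=\frac65,\qquad q_-(d)=2-\frac2d\quad\text{for }d\ge3.
\end{equation}

\begin{theorem}\label{th3}
For every $d\ge1$, there is a law satisfying (\ref{hyp}), and (\ref{mom}) for all $q<q_-(d)$, such that the first coordinate of $X_t/\sqrt t$ tends to $0$ in probability under the annealed law.
\end{theorem}

\begin{corollary}\label{cor}
We have $q_-(d)\le q_c(d)\le2-2/(d+2)$. In particular, $\E\,T_e^2<\infty$ implies the quenched invariance principle in every dimension, and this statement is false with any exponent smaller than $2$. A first moment is not sufficient in any dimension $d\ge2$. The same conclusions hold for the annealed invariance principle.
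\end{corollary}

\begin{remark}
Corollary \ref{cor} settles the problem of \cite{BR} for power moments which do not depend on the dimension. In a fixed dimension we do not obtain the exact value of $q_c(d)$. It lies in $[1,4/3]$ for $d=1$, in $[6/5,3/2]$ for $d=2$, and in an interval of length $4/(d(d+2))$ for $d\ge3$.
\end{remark}

\section{Modeling}
\subsection{The walk and its environment}
All solutions are locally absolutely continuous in time at each site. The operators $L_t$ are symmetric and uniformly bounded. Hence the transition kernel $P_{s,t}(x,y)$ of the walk is doubly stochastic, and the jumps are dominated by a Poisson process of rate $2d$. The function $p_t=P_{0,t}(0,\cdot)$ solves $\partial_tp=L_tp$. We write $P^a$ and $E^a$ for the law of the walk in the environment $a$ and for its expectation.

Since the kernel is doubly stochastic, the Markov process $\sh_{t,X_t}a$ preserves $\PP$. For $f$ bounded and $\mu>0$, let
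\[
R_\mu f(a)=\int_0^\infty e^{-\mu t}E^af(\sh_{t,X_t}a)\,dt .
\]
By the backward equation, $u_t(x)=R_\mu f(\sh_{t,x}a)$ is bounded, is Lipschitz in $t$, and solves
\begin{equation}\label{res}
\mu u-\partial_tu-L_tu=f(\sh_{t,x}a).
\end{equation}
For $f\in L^1(\PP)$ nonnegative, we apply Hopf's maximal ergodic theorem \cite{Kr} to the time-one transition operator and to the function $\int_0^1E^af(\sh_{s,X_s}a)\,ds$. It gives
\begin{equation}\label{hopf}
\sup_{t\ge1}\frac1t\int_0^tE^af(\sh_{s,X_s}a)\,ds<\infty\qquad\PP\text{-almost surely}.
\end{equation}

\subsection{Scaling}
This subsection explains the exponents. It is heuristic and is not used in the proofs.

Consider a wall separating two regions at temperatures $0$ and $1$, whose edges have to open once in every period $\tau$. If they simply open, the wall has resistance $\tau$. One can do better with the classical principle of the regenerative heat exchanger. A layer of the wall is carried from $0$ to $1$ and back in $N$ small steps. At each step it exchanges heat with a body at nearly the same temperature, and an edge opens only when its endpoints almost agree. The dissipation per cycle is then of order $1/N$, and the resistance becomes $R=N\tau$.

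If the exchanges go through channels of length $\rho$, a step lasts $\rho^2$, so that $\tau=N\rho^2$. A thin piece of wall of side $\rho$ has room for $\rho^{d-2}$ channels. The choice $N=\rho^{d-2}$ gives $R=\tau^{2-2/d}$. On the other hand, a cube of side $\rho$ contains at most $\rho^d$ different temperatures, and $N\le\rho^d$ gives $R\le\tau^{\beta}$.

\section{Estimates and existence, proof of theorem \ref{th1}}
In this section, $C$ depends only on $d$ and $q$. We first prove a local form of theorem \ref{th1}. We then deduce the window estimates, and use them to construct harmonic coordinates.

\begin{theorem}\label{thloc}
Under the assumptions of theorem \ref{th1}, let $\rho=\lceil\tau^{1/(d+2)}\rceil$ and let $Q$ be a lattice cube with $\rho^d$ sites. Let $Y$ be the set of sites at $\ell^\infty$ distance less than $\rho$ from $Q$. Then
\begin{equation}\label{loc}
\sum_{x\in Q}\big(\osc_Iu(x)\big)^2\le C\tau^{\beta-1}\log(2\tau)\,D,\qquad
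D=\int_I\sum_{e\cap Y\ne\emptyset}a_t(e)|\nabla u_t(e)|^2dt.
\end{equation}
\end{theorem}

Theorem \ref{th1} follows by summing (\ref{loc}) over a tiling of $\Z^d$, since every edge is counted a bounded number of times.

To prove theorem \ref{thloc} we merge the values of the solution which are close to each other, so that cheap exchanges of heat become invisible. Given weights $w_x>0$ on $Y$, a number $\gamma>0$ and $v\in\R^Y$, let $\psi=\Psi(v)$ minimize
\begin{equation}\label{prox}
\frac12\sum_{x\in Y}w_x(\psi_x-v_x)^2+\frac\gamma2\sum_{x,y\in Y}w_xw_y|\psi_x-\psi_y|.
\end{equation}
In statistics this map is known as convex clustering \cite{HJBV}. As a proximal map, it is $1$-Lipschitz in $\ell^2(w)$. We call \emph{blocks} the level sets of $\psi$, and we write $w(B)=\sum_{x\in B}w_x$.

\begin{lemma}\label{lemprox}
The map $\Psi$ has the following properties.
\begin{itemize}
\item[(i)] $|v_x-\psi_x|\le\gamma\,w(Y)$ for every $x$.
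\item[(ii)] If $x$ and $y$ lie in different blocks, then $|v_x-v_y|\ge\gamma(w_x+w_y)$.
\item[(iii)] If $t\mapsto v(t)$ is absolutely continuous, so is $\psi(t)$. For almost every $t$, every block $B$ and every $x\in B$, we have $\dot\psi_x=w(B)^{-1}\sum_{y\in B}w_y\dot v_y$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of lemma \ref{lemprox}]
The optimality condition reads
\begin{equation}\label{opt}
v_x-\psi_x=\gamma\sum_zw_z\sigma_{xz},
\end{equation}
where $\sigma$ is antisymmetric, $|\sigma|\le1$, and $\sigma_{xz}=1$ when $\psi_x>\psi_z$. This gives (i).

Assume that $\psi_x>\psi_y$. For each $z$ we have $\sigma_{xz}=1$ or $\sigma_{yz}=-1$, so that $\sigma_{xz}\ge\sigma_{yz}$. The difference equals $1$ for $z=x$ and for $z=y$. Subtracting the two relations (\ref{opt}) gives (ii).

For (iii), recall that the derivative of an absolutely continuous function vanishes almost everywhere on each of its level sets. Hence $\dot\psi$ is constant on each block, for almost every $t$. Moreover, by (\ref{opt}) and antisymmetry, $\sum_{y\in B}w_y(v_y-\psi_y)$ depends only on $B$ and on the ordered partition of $Y$ into blocks. There are finitely many ordered partitions. On the set of times where a given one occurs, this sum is constant, and so its derivative vanishes almost everywhere there.
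\end{proof}

\begin{proof}[Proof of theorem \ref{thloc}]
Let $\zeta_x=(1-\operatorname{dist}_\infty(x,Q)/\rho)_+$ and $w=\zeta^2$. Then $w=1$ on $Q$, $w=0$ outside $Y$, and $w(Y)\le(3\rho)^d$. For $x\in Y$ and $y\sim x$, we have $\zeta_y\le\zeta_x+1/\rho\le2\zeta_x$, so that
\begin{equation}\label{gradw}
|w_x-w_y|\le3\zeta_x/\rho.
\end{equation}

In a first step, we treat the two kinds of functions $u$ together. Fix $\gamma>0$. If $\partial_tu=\pm L_tu$, we put $v=u$ and $f=0$. If $u=\sqrt p$, we put $v=\sqrt{p+\gamma^2}$, which solves
\[
\partial_tv=L_tv+f,\qquad f(x)=\frac1{2v_x}\sum_{y\sim x}a_t(x,y)(v_y-v_x)^2.
\]
In both cases,
\begin{equation}\label{v}
\partial_tv=\pm L_tv+f,\quad|\nabla v|\le|\nabla u|,\quad\osc_Iu\le\osc_Iv+\gamma,\quad\int_I\sum_Y|f|\,dt\le D/\gamma.
\end{equation}

In a second step, we fix a set $A\subset Q$ with $n\ge1$ points. For $x\in A$, choose $s_x\le t_x$ in $I$ and a sign $\epsilon_x$ such that $\osc_Iv(x)=\epsilon_x(v_{t_x}(x)-v_{s_x}(x))$. Let $g_t(x)=\epsilon_x\one_{[s_x,t_x]}(t)$ on $A$, and $g_t=0$ elsewhere. With $\psi=\Psi(v)$, parts (i) and (iii) of lemma \ref{lemprox} give
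\begin{equation}\label{step2}
\sum_A\osc_Iv\le2n\gamma(3\rho)^d+\int_I\sum_xg_t(x)\dot\psi_x\,dt
=2n\gamma(3\rho)^d+\int_I\sum_yh_y\,\dot v_y\,dt.
\end{equation}
Here $h=wb$ on $Y$ and $h=0$ outside $Y$, and $b$ takes the value $g_t(B)/w(B)$ on the block $B$. Since $|g_t(B)|\le|A\cap B|\le w(B)$, we have
\begin{equation}\label{b}
|b|\le1,\qquad\sum_Y\zeta_y^2b_y^2=\sum_B\frac{g_t(B)^2}{w(B)}\le n.
\end{equation}

In a third step, we estimate $\nabla h$ on an edge $e=\{x,y\}$ with $x\in Y$. If $y$ lies in the block of $x$, or outside $Y$, then $|\nabla h(e)|\le3\zeta_x|b_x|/\rho$ by (\ref{gradw}). Otherwise $|\nabla h(e)|\le w_x+w_y\le|\nabla v(e)|/\gamma$, by lemma \ref{lemprox}(ii). We now use $\sum hL_tv=-\sum a\nabla h\nabla v$, together with (\ref{v}), (\ref{b}), $a\le1$ and the Cauchy--Schwarz inequality. Then (\ref{step2}) becomes
\[
\sum_A\osc_Iu\le Cn\gamma\rho^d+\frac{2D}\gamma+\frac C\rho\sqrt{n\tau D}.
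\]
Taking the infimum over $\gamma>0$ yields
\[
\sum_A\osc_Iu\le C\sqrt{nD}\,\Big(\rho^{d/2}+\frac{\sqrt\tau}\rho\Big)\le C\sqrt{nD\tau^{\beta-1}}.
\]
Finally, let $A$ consist of the $n$ sites of $Q$ with the largest oscillations. The square of the $n$-th largest oscillation is then at most $CD\tau^{\beta-1}/n$. Summing over $n\le\rho^d$ gives (\ref{loc}).
\end{proof}

We now bring in the windows. We write $\nabla_iu$, $a_i$ and $T_i$ for the gradient, the conductance and the waiting time of the edge $(0,\mathbf e_i)$ at time $0$.

\begin{corollary}\label{corwin}
Let $q>\beta$. If $u$ is as in theorem \ref{th1} on $[t,3t]$, where $t\ge1$ is a power of $2$, then
\begin{equation}\label{win1}
\int_t^{2t}\sum_eT_e(s)^{-q}\one_{\{T_e(s)\le t\}}|\nabla u_s(e)|^2ds\le C\int_t^{3t}\D_s(u)\,ds.
\end{equation}
If $u$ is a random solution to $\partial_tu+L_tu=0$ such that $(a,\nabla u)$ is stationary in space and time, then
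\begin{equation}\label{win2}
\sum_i\E\big[T_i^{-q}|\nabla_iu|^2\big]\le C\sum_i\E\big[a_i|\nabla_iu|^2\big].
\end{equation}
\end{corollary}

\begin{proof}[Proof of corollary \ref{corwin}]
Assume that $T_e(s)\le\tau$, and let $I=[s,s+\tau]$. The measure $a_r(e)\,dr$ has mass $1$ on the window $[s,s+T_e(s)]$. Comparing $\nabla u_s(e)$ with its mean for this measure, we get
\begin{equation}\label{win0}
|\nabla u_s(e)|^2\le3\int_Ia_r(e)|\nabla u_r(e)|^2dr+3\sum_{x\in e}\big(\osc_Iu(x)\big)^2.
\end{equation}
We sum over $e$, apply (\ref{main}) and integrate in $s$. For $1\le\tau\le t$, this gives
\[
\int_t^{2t}\sum_e\one_{\{T_e(s)\le\tau\}}|\nabla u_s(e)|^2ds\le C\tau^\beta\log(2\tau)\int_t^{3t}\D_s(u)\,ds.
\]
We multiply by $\tau^{-q}$ and sum over $\tau=2^j\le t$. Since $q>\beta$, this proves (\ref{win1}).

In the stationary case, $\osc_Iu(x)$ is determined by $a\nabla u$, so its law does not depend on $x$. The expectation of (\ref{loc}) therefore gives
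\[
\E(\osc_Iu(0))^2\le C\tau^\beta\log(2\tau)\sum_i\E\big[a_i|\nabla_iu|^2\big].
\]
We insert this into (\ref{win0}) and perform the same dyadic summation.
\end{proof}

\begin{theorem}\label{thcor}
Under the assumptions of theorem \ref{th2}, there is a random function $\Phi:\R\times\Z^d\to\R^d$ such that
\[
\partial_t\Phi+L_t\Phi=0,\qquad\Phi_0(0)=0,
\]
whose gradient is a stationary and integrable function of the environment, with $\E\nabla_i\Phi=\mathbf e_i$. Moreover, the matrix
\begin{equation}\label{Sigma}
\Sigma=2\sum_i\E\big[a_i\,\nabla_i\Phi\otimes\nabla_i\Phi\big]
\end{equation}
is finite and positive definite.
\end{theorem}

\begin{proof}[Proof of theorem \ref{thcor}]
We construct the $k$-th component. Write $D_if=f\circ\sh_{0,\mathbf e_i}-f$. For $G=(G_1,\dots,G_d)$ in $L^1(\PP)$, let $V=\sum_j\big(a_jG_j-(a_jG_j)\circ\sh_{0,-\mathbf e_j}\big)$. It is enough to find $G$ such that, for all $i$, $j$ and $t$,
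\begin{equation}\label{adm}
\E G_i=\delta_{ik},\qquad D_iG_j=D_jG_i,\qquad G_i\circ\sh_{t,0}-G_i=-\int_0^t(D_iV)\circ\sh_{s,0}\,ds.
\end{equation}
Indeed, we then define $\Phi_0(x)$ by summing $G$ along a path from $0$ to $x$, and we set $\Phi_t(x)=\Phi_0(x)-\int_0^tV\circ\sh_{s,x}\,ds$. The gradient of $\Phi$ at $(t,x)$ is almost surely $G\circ\sh_{t,x}$, and the equation follows.

We first regularize. For $0<\nu<1$, let $a^\nu=\max(a,\nu)$, with generator $L^\nu$. For $\mu>0$, (\ref{res}) provides a bounded stationary function $\chi$ such that $u=x_k+\chi$ solves $\partial_tu+L^\nu_tu=\mu\chi$. We multiply by $\chi$ and take expectations. Since $\E[\chi\partial_t\chi]=0$ by stationarity,
\[
\mu\,\E\chi^2+\sum_i\E\big[a_i^\nu|\nabla_iu|^2\big]=\E\big[a_k^\nu\nabla_ku\big].
\]
By the Cauchy--Schwarz inequality, the left-hand side is at most $1$.

We now let $\mu\to0$. Then $\mu\chi\to0$ in $L^2(\PP)$, and $\nabla_iu$ has a weak limit $G^\nu_i$ in $L^2(\PP)$ along a subsequence. The field $G^\nu$ satisfies (\ref{adm}) for the conductances $a^\nu$, and $\sum_i\E[a_i^\nu|G_i^\nu|^2]\le1$. The waiting times of $a^\nu$ do not exceed those of $a$. Hence (\ref{win2}) gives $\E[T_i^{-q}|G_i^\nu|^2]\le C$, uniformly in $\nu$.

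We finally let $\nu\to0$. By (\ref{mom}), $L^2(T_i^{-q}\PP)$ embeds continuously into $L^1(\PP)$. So $G^\nu$ converges weakly in $L^1(\PP)$ along a subsequence, to some $G$. Since $|a^\nu-a|\le\nu$, the relations (\ref{adm}) pass to the limit. By lower semicontinuity, $\sum_i\E[a_i|G_i|^2]\le1$, so that $\Sigma$ is finite.

For $\xi\in\R^d$, we apply (\ref{win2}) to $\xi\cdot\Phi$ and obtain
\[
\xi_i^2=\big(\E\nabla_i(\xi\cdot\Phi)\big)^2\le\E[T_i^q]\;\E\big[T_i^{-q}|\nabla_i(\xi\cdot\Phi)|^2\big]\le C\,\E[T_i^q]\;\xi\cdot\Sigma\xi.
\]
Thus $\Sigma$ is positive definite.
\end{proof}

\section{Homogenization, proof of theorem \ref{th2}}
We work under the assumptions of theorem \ref{th2}. All statements hold for almost every environment, and the constants may now depend on it. We first treat the martingale $\Phi_t(X_t)$. We then show that the law of $X_t$ does not concentrate on sparse sets, and that the corrector $\chi=\Phi-x$ is small outside such a set.

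\begin{lemma}\label{lemmart}
Under $P^a$, the process $n^{-1}\Phi_{n^2t}(X_{n^2t})$ converges in law to a Brownian motion with covariance $\Sigma$.
\end{lemma}

\begin{proof}[Proof of lemma \ref{lemmart}]
We check that the process $\sh_{t,X_t}a$ is ergodic. Let $f$ be bounded and invariant for its semigroup, so that $R_1f=f$ almost surely. By (\ref{res}), $u=R_1f\circ\sh_{t,x}$ solves $\partial_tu+L_tu=0$. Multiplying by $u$ and taking expectations gives $\sum_i\E[a_i|\nabla_iu|^2]=0$. By (\ref{win2}) we get $\nabla u=0$, and then $\partial_tu=0$. So $f$ is invariant under all shifts, and hence constant.

By theorem \ref{thcor}, $\Phi_t(X_t)$ is a locally square integrable martingale. Its predictable bracket is the time integral of an integrable function of $\sh_{t,X_t}a$ with mean $\Sigma$. By Birkhoff's theorem, the rescaled bracket converges to $t\Sigma$. The same theorem, applied to $a|\nabla\Phi|^2\one_{\{|\nabla\Phi|>K\}}$ with $K$ large, gives the Lindeberg condition. These are the two hypotheses of the functional central limit theorem for martingales \cite[Theorem VIII.3.22]{JS}.
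\end{proof}

For $t\ge1$, let $\pi_t$ be the probability measure on $\Z^d$ proportional to $e^{-|x|_1/\sqrt t}$. Its normalizing constant is comparable to $t^{d/2}$. We write $\Ent$ for relative entropy.

\begin{lemma}\label{lement}
We have $\sup_{t\ge1}\Ent(p_t\,|\,\pi_t)<\infty$.
\end{lemma}

\begin{proof}[Proof of lemma \ref{lement}]
Define
\[
H(t)=-\sum_xp_t\log p_t,\qquad h(t)=\frac d2\log t-H(t),\qquad M(t)=t^{-1/2}E^a|X_t|_1.
\]
These quantities are finite by the Poisson domination, and
\begin{equation}\label{relent}
0\le\Ent(p_t\,|\,\pi_t)=h(t)+M(t)+O(1).
\end{equation}
We differentiate $\sum_x[(p+\epsilon)\log(p+\epsilon)-\epsilon\log\epsilon]$ in time, use $\nabla r\,\nabla\log r\ge4|\nabla\sqrt r|^2$, and let $\epsilon\to0$. This gives
\begin{equation}\label{prod}
4\int_s^t\D_r(\sqrt p)\,dr\le H(t)-H(s).
\end{equation}
In particular, $H$ is nondecreasing. Since $\sum_ea|\nabla p|\le C\D(\sqrt p)^{1/2}$, we also have
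\begin{equation}\label{first}
E^a|X_t|_1-E^a|X_s|_1\le C\sqrt{t-s}\,\big(H(t)-H(s)\big)^{1/2}.
\end{equation}

Let $t$ be a power of $4$, and let $\Delta=H(4t)-H(t)$. By (\ref{hopf}) with $f=\sum_{e\ni0}T_e^q$,
\[
\int_t^{2t}\sum_{e=\{x,y\}}T_e(s)^q\big(p_s(x)+p_s(y)\big)ds\le Ct.
\]
We use this to bound $\int_t^{2t}\sum_e|\nabla p_s(e)|\,ds$. As $q\ge1$, the edges with $T_e(s)>t$ contribute at most $C$. On the other edges we write $|\nabla p|=|\nabla\sqrt p|\,(\sqrt{p(x)}+\sqrt{p(y)})$, and we apply the Cauchy--Schwarz inequality, (\ref{win1}) and (\ref{prod}). We obtain
\[
\int_t^{2t}\sum_e|\nabla p_s(e)|\,ds\le C+C\sqrt{t\Delta}.
\]
On the other hand, the $\ell^1$ Sobolev inequality and Jensen's inequality give
\[
\sum_e|\nabla p_s(e)|\ge c\,\|p_s\|_{d/(d-1)}\ge c\,e^{-H(s)/d},
\]
with the supremum norm when $d=1$. As $H$ is nondecreasing, we deduce that $e^{h(2t)/d}\le C(1+\sqrt\Delta)$. Together with $h(4t)\le h(2t)+C$ and (\ref{first}), this yields
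\begin{equation}\label{rec}
h(4t)\le C+C\sqrt\Delta,\qquad M(4t)\le\tfrac12M(t)+C\sqrt\Delta.
\end{equation}

Let $Z=1+h_++M$. By (\ref{relent}) and (\ref{rec}),
\[
\Delta=h(t)-h(4t)+d\log2\le h(t)+M(4t)+C\le Z(t)+C\sqrt\Delta+C,
\]
so that $\Delta\le CZ(t)$. Returning to (\ref{rec}), we get $Z(4t)\le\frac12Z(t)+C\sqrt{Z(t)}$. Hence $Z$ and $\Delta$ are bounded along the powers of $4$. The monotonicity of $H$ and (\ref{first}) extend the bound on $Z$ to all $t\ge1$, and (\ref{relent}) concludes the proof.
\end{proof}

We shall use this lemma through the entropy inequality
\begin{equation}\label{entineq}
E_PF\le\Ent(P\,|\,P')+\log E_{P'}e^F.
\end{equation}

\begin{lemma}\label{lemtight}
Under $P^a$, the processes $n^{-1}X_{n^2t}$ are tight, and their limit points are continuous.
\end{lemma}

\begin{proof}[Proof of lemma \ref{lemtight}]
We use Davies' exponential weights \cite{Da}. If $|\nabla\psi|\le\kappa\le2$, the operator $e^\psi L_te^{-\psi}$ is bounded on $\ell^2$, and
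\[
\langle f,e^\psi L_te^{-\psi}f\rangle=\sum_{e=\{x,y\}}a_t(e)\big[2\cosh(\nabla\psi(e))f_xf_y-f_x^2-f_y^2\big]\le C\kappa^2\|f\|_2^2.
\]
Therefore $\|e^\psi P_{s,s'}e^{-\psi}\|_{2\to2}\le e^{C\kappa^2(s'-s)}$.

Let $t\ge1$ be a power of $2$, and let $P'$ be the law on $[t,2t]$ of the walk started at time $t$ from $\pi_t$. Put $k=\sqrt{\pi_t}$. For $[s,s+\delta]\subset[t,2t]$ with $\delta\ge1$, and for $\xi=\pm\delta^{-1/2}\mathbf e_i$, we get
\[
E_{P'}e^{\xi\cdot(X_{s+\delta}-X_s)}=\big\langle k,\,(kP_{t,s}k^{-1})(ke^{-\xi\cdot x}P_{s,s+\delta}\,e^{\xi\cdot x}k^{-1})\,k\big\rangle\le C.
\]
The relative entropy with respect to $P'$ of the true law of $X$ on $[t,2t]$ is $\Ent(p_t\,|\,\pi_t)$, which is bounded. Let $\delta\in[1,t]$ be a power of $2$. By (\ref{entineq}), the largest increment of $X$ over the $t/\delta$ dyadic intervals of length $\delta$ in $[t,2t]$ has expectation at most $C\sqrt\delta\log(2t/\delta)$. The largest number of jumps in a unit interval has expectation at most $C\log(2t)$. By dyadic chaining,
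\begin{equation}\label{mod}
E^a\sup\big\{|X_s-X_{s'}|:\ s,s'\in[t,2t],\ |s-s'|\le\delta\big\}\le C\sqrt\delta\log(2t/\delta).
\end{equation}
Taking $\delta=t$ and summing over dyadic times gives $E^a\sup_{s\le t}|X_s|\le C\sqrt t$. This controls the rescaled path near time $0$, and (\ref{mod}) controls its modulus of continuity away from $0$.
\end{proof}

The next lemma is the usual sublinearity on average; compare \cite{ACDS,BR}.

\begin{lemma}\label{lemsub}
The functions $\chi_n(t,x)=n^{-1}\chi_{n^2t}(\lfloor nx\rfloor)$ tend to $0$ in $L^1_{\rm loc}(\R\times\R^d)$ as the real parameter $n$ tends to infinity.
\end{lemma}

\begin{proof}[Proof of lemma \ref{lemsub}]
Let $g_n$ and $j_n$ be the fields $\nabla\chi$ and $a\nabla\Phi$ evaluated at $(n^2t,\lfloor nx\rfloor)$. The difference quotients of $\chi_n$ with step $1/n$ are the components of $g_n$, and $-\partial_t\chi_n$ is the discrete divergence of $j_n$ with the same step. By the multiparameter ergodic theorem \cite[Chapter 6]{Kr}, $g_n$ and $j_n$ are bounded in $L^1_{\rm loc}$. They converge in the sense of distributions to $0$ and to a constant, respectively.

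Let $\omega_\delta$ be a mollifier in space at scale $\delta$. On every compact set, $\|\chi_n-\omega_\delta*\chi_n\|_{L^1}\le C(\delta+1/n)$. For fixed $\delta$, all the first derivatives of $\omega_\delta*\chi_n$ are bounded in $L^1_{\rm loc}$. Let $c_n$ be the mean of $\chi_n$ over $[0,1]^{1+d}$. By the Poincar\'e inequality and Rellich's theorem, $\chi_n-c_n$ is relatively compact in $L^1_{\rm loc}$ along any sequence $n\to\infty$. Every limit point has zero derivatives and zero mean on the unit box. Hence $\chi_n-c_n\to0$.

Finally, $\chi_{2n}(t,x)=\frac12\chi_n(4t,2x)$ gives $c_{2n}=\frac12c_n+o(1)$. Since $c_n$ is locally bounded in $n\ge1$, it tends to $0$.
\end{proof}

\begin{proof}[End of the proof of theorem \ref{th2}]
Fix $\epsilon>0$ and $K>0$, and let $B_{n,t}=\{x:|\chi_{n^2t}(x)|>\epsilon n\}$. By lemma \ref{lemsub} and the form of $\pi$, the function $t\mapsto\pi_{n^2t}(B_{n,t})$ tends to $0$ in measure on compact subsets of $(0,\infty)$. For a set $B$, lemma \ref{lement} and (\ref{entineq}) with $F=\one_B\log(1/\pi_s(B))$ give
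\[
p_s(B)\le\frac C{\log(1/\pi_s(B))},\qquad s\ge1.
\]
Therefore
\[
\int_0^KP^a\big(|\Phi_{n^2t}(X_{n^2t})-X_{n^2t}|>\epsilon n\big)\,dt\longrightarrow0.
\]
By lemmas \ref{lemmart} and \ref{lemtight}, the pair $n^{-1}(X_{n^2t},\Phi_{n^2t}(X_{n^2t}))$ is tight, with continuous limit points. By the last display, the two components of any limit point coincide. Lemma \ref{lemmart} identifies their law.
\end{proof}

\section{A subdiffusivity result, proof of theorem \ref{th3}}
In this section, $C$ depends only on $d$. We first build periodic walls whose resistance is much larger than their waiting time. We then stack them at random along the first axis.

A \emph{wall} with thickness $W$, waiting time $\tau$ and resistance $R$ consists of deterministic conductances $a$ with values in $[0,1]$, a function $U$ with values in $[0,1]$ which is Lipschitz in time, and an antisymmetric field $F$ on the edges. All three are periodic in $t,x_2,\dots,x_d$. We require the following.
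\begin{itemize}
\item[(W1)] On the edges with no endpoint in the slab $\{1\le x_1\le W\}$, we have $a=1$ and $F=0$. Moreover $U=0$ for $x_1\le0$, $U=1$ for $x_1>W$, and $\partial_tU(x)=\sum_{y\sim x}F(x,y)$.
\item[(W2)] At almost every time, $\sum_e\big(a|\nabla U|^2+F^2/a\big)\le C/R$ per unit area, with the convention $0/0=0$.
\item[(W3)] All waiting times are at most $\tau$, and $a\equiv1$ except on at most $C$ edges per unit area.
\end{itemize}
Here ``per unit area'' means that we sum over one period cell and divide by the number $\mathcal A$ of sites in its cross-section.

\begin{lemma}\label{lemlevel}
Let $N$ and $\rho$ be positive integers. Let $\lambda(\theta,x)\in[0,N]$ be $1$-Lipschitz and $4N$-periodic in $\theta$, periodic in $x_2,\dots,x_d$, and equal to $0$ for $x_1\le0$ and to $N$ for $x_1>W$. Assume the following in each period cell.
\begin{itemize}
\item[(a)] The gradient $\nabla\lambda$ vanishes identically except on at most $C\mathcal A$ edges. On each of these, it vanishes for at least one value of $\theta$.
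\item[(b)] For $\theta$ between two consecutive integers, the sites where $\lambda$ varies are covered by at most $C\mathcal A/\rho$ disjoint clusters in the slab. Each cluster has at most $C\rho$ sites, and $\partial_\theta\lambda$ sums to zero on it. It consists of two connected sets, on each of which $\lambda(\theta,\cdot)$ is constant, joined by a junction edge on which $|\nabla\lambda|\le1$.
\end{itemize}
Then there is a wall with thickness $W$, waiting time $4N\rho^2$ and resistance $N^2\rho^2$.
\end{lemma}

\begin{proof}[Proof of lemma \ref{lemlevel}]
We put $\theta=t/\rho^2$ and $U=\lambda/N$. We set $a_t(e)=1$ if $|\nabla\lambda(e)|\le\rho^{-2}$. If this fails, we set $a_t(e)=1/\rho$ when $e$ is currently a junction, and $a_t(e)=0$ otherwise.

Since $|\partial_t\nabla\lambda|\le2\rho^{-2}$, an edge has conductance $1$ during a unit time interval around each zero of $\nabla\lambda$. With (a) and the periodicity, this gives (W3). We also have
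\[
\sum_ea|\nabla\lambda|^2\le C\mathcal A\rho^{-4}+C(\mathcal A/\rho)\rho^{-1}\le C\mathcal A\rho^{-2}.
\]

In each cluster, take spanning trees of the two connected sets, together with the junction. As $\partial_t\lambda$ sums to zero, it is the divergence of a flow $NF$ carried by the resulting tree, with $|NF|\le C\rho\cdot\rho^{-2}$. The tree has at most $C\rho$ edges of conductance $1$, and one edge of conductance at least $1/\rho$. So the cluster contributes at most $C/\rho$ to $\sum(NF)^2/a$. Summing over the clusters and dividing by $N^2\mathcal A$ gives (W2). Property (W1) holds by construction.
\end{proof}

\begin{lemma}\label{lemwall}
For every $d\ge1$ and $n\ge1$, there is a wall whose parameters satisfy
\begin{equation}\label{par}
R_n\ge2^n,\qquad W_n\le CR_n^{1/2},\qquad\tau_n\le CR_n^{1/q_-(d)}.
\end{equation}
\end{lemma}

\begin{proof}[Proof of lemma \ref{lemwall}]
\emph{The case $d=1$.} We give the edge $\{0,1\}$ the constant conductance $2^{-n}$, and we take $U=\one_{\{x\ge1\}}$ and $F=0$.

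\medskip
\emph{The case $d=2$.} Let $N=2^n$, $w=4N$ and $\rho=N^2$. The cell is $\{1\le x_1\le w+2,\ 0\le x_2<N(w+1)\}$. For $0\le k<N$, the $k$-th reservoir is the square
\[
\{2\le x_1\le w+1,\ 1\le x_2-k(w+1)\le w\}.
\]
The remaining sites form a connected frame with $V=N(3w+2)\le w^2$ points. On the frame we set $\lambda=\Lambda(\theta):=\operatorname{dist}(\theta,2N\Z)$. On the $k$-th reservoir we set
\[
\lambda=k+\frac V{w^2}\Big(1-\min\big(1,(\Lambda(\theta)-k)_+\big)\Big).
\]
An edge with nonzero gradient has an endpoint in the frame, whose level visits both $0$ and $N$. So (a) holds, by the intermediate value theorem. When $k<\Lambda<k+1$, only the frame and the $k$-th reservoir vary. Their levels lie in $[k,k+1]$ and their variations cancel, so (b) holds with a single cluster. Lemma \ref{lemlevel} gives $\tau=4N^5$ and $R=N^6$.

\medskip
\emph{The case $d\ge3$.} Let $m=d-2$, $\rho=2^n$ and $N=\rho^m$. We need to connect each rising body to a falling body at the same level, through only $O(\rho)$ sites. We do so by correcting one digit at a time, as in a butterfly switching network.

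In a first step, we define levels on an abstract network with layers $j=0,\dots,m$. An \emph{address} is a pair $(y,\sigma)\in\{0,\dots,\rho-1\}^m\times\{0,1\}$. We put
\[
A_j=\rho^{m-j},\qquad b_j=\sum_{i\le j}y_i\rho^{j-i},\qquad s_j=\sigma+2\sum_{i>j}y_i\rho^{m-i}.
\]
The level $\lambda_j(\theta;y,\sigma)$ is the unique point of $[b_jA_j,(b_j+1)A_j]$ which is congruent to $s_j+\theta$ or to $-(s_j+\theta)$ modulo $2A_j$. It is continuous and $2N$-periodic in $\theta$, with slope $\pm1$. In layer $0$ it sweeps the whole of $[0,N]$.

Fix integers $\kappa$ and $0\le k<N$, and let $\theta\in(\kappa,\kappa+1)$. In each layer, exactly two addresses have their level in $(k,k+1)$. Both satisfy $b_j=\lfloor k/A_j\rfloor$, and they are given by
\begin{equation}\label{addr}
\begin{array}{lll}
s_j\equiv k-\kappa&\pmod{2A_j},&\text{with rising level }k+(\theta-\kappa),\\[2pt]
s_j\equiv-k-1-\kappa&\pmod{2A_j},&\text{with falling level }k+1-(\theta-\kappa).
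\end{array}
\end{equation}
Hence the rising addresses of layers $j$ and $j+1$ differ at most in the digit $y_{j+1}$, and the same is true of the falling ones. In layer $m$, the rising and falling addresses have the same $y$ and opposite $\sigma$.

In a second step, we embed the network in sheets orthogonal to the first axis, numbered $0,\dots,2m$. A site of the cross-section of the cell is written $(y,z)$, with $y\in\{0,\dots,\rho-1\}^m$ and $z=\sigma\rho+r$, where $\sigma\in\{0,1\}$ and $0\le r<\rho$. Thus $\mathcal A=2N\rho$.
\begin{itemize}
\item In sheet $2j$, this site carries the address $(y,\sigma)$ of layer $j$.
\item In sheet $2j+1$, it carries the address of layer $j$ obtained from $(y,\sigma)$ by replacing $y_{j+1}$ with $r$.
\end{itemize}
In every sheet, the sites carrying a given address form a straight segment of $\rho$ points. The segments of one address in sheets $2j$ and $2j+1$ are adjacent. The segment of $(y,\sigma)$ in sheet $2j+1$ is adjacent to the segment of $(y',\sigma)$ in sheet $2j+2$ whenever $y$ and $y'$ agree outside the digit $j+1$. Both adjacencies occur at $r=y_{j+1}$.

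By (\ref{addr}), the sites with rising level in $(k,k+1)$ therefore form a connected \emph{chain}, made of one segment in each sheet. So do the sites with falling level. In sheet $2m$, the two chains are joined by the edge between $z=\rho-1$ and $z=\rho$.

In a third step, we make all neighboring levels meet. We complete the slab by mirror sheets $-1,\dots,-2m$, so that $W=4m+1$. Each half of the slab can work in two modes.
\begin{itemize}
\item In the \emph{switching} mode, each site has the level of its address, as above.
\item In the \emph{following} mode, the chains formed for $\theta\in(0,1)$ are kept. All the sites of such a chain have the level of its segment in sheet $0$.
\end{itemize}
The two modes always agree on sheet $0$, and they agree everywhere when $\theta\in2N\Z$. For $\theta\in[0,2N]$, the right half switches and the left half follows. For $\theta\in[2N,4N]$, the roles are exchanged. This defines a $1$-Lipschitz and $4N$-periodic function $\lambda$.

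Each site of the slab visits both $0$ and $N$ while it follows. This gives (a), again by the intermediate value theorem. For noninteger $\theta$, the sites of the cell with level in $(k,k+1)$ form a rising set and a falling set. Each is the union of a switching chain and of a following chain which share their segment in sheet $0$. So both sets are connected, and both have exactly $(4m+1)\rho$ sites. They are joined in the outer sheet of the switching half. This gives (b), with $N=\mathcal A/(2\rho)$ clusters.

Lemma \ref{lemlevel} now yields $\tau=4\rho^d$ and $R=\rho^{2d-2}$, which proves (\ref{par}).
\end{proof}

To turn (W2) into a bound on the walk, we use the forward-backward martingale decomposition of Lyons and Zheng \cite{LZ}.

\begin{lemma}\label{lemLZ}
Let $U$ be a random function, Lipschitz in time, and let $F$ be a random antisymmetric field. Assume that $(a,\nabla U,F)$ is stationary and that $\partial_tU(x)=\sum_{y\sim x}F(x,y)$. Then
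\[
\E E^a|U_t(X_t)-U_0(0)|^2\le2t\;\E\sum_{e\ni0}\big(a|\nabla U|^2+F^2/a\big)(0,e).
\]
\end{lemma}

\begin{proof}[Proof of lemma \ref{lemLZ}]
We may assume that the right-hand side is finite. For a stationary antisymmetric field $g$, put $\|g\|^2=\E\sum_{y\sim0}a_0(0,y)g_0(0,y)^2$ and
\[
J_t(g)=\sum_{s\le t,\ X_s\ne X_{s-}}g_s(X_{s-},X_s),\qquad K_t(g)=\int_0^t\sum_{y\sim X_s}a_s(X_s,y)g_s(X_s,y)\,ds.
\]
Then $J-K$ is a martingale, with annealed second moment $t\|g\|^2$.

Since the rates are symmetric, time reversal maps the path measure on $[0,t]$ started from the counting measure to the same measure for the conductances $a_{t-s}$. By stationarity in space, the annealed expectation of a translation invariant functional can be computed with either end of the path placed at the origin. Time reversal changes $J_t$ into $-J_t$ and preserves $K_t$. Hence $J_t+K_t$ also has second moment $t\|g\|^2$, and $J_t$ and $K_t$ both have second moment at most $t\|g\|^2$.

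It remains to write $U_t(X_t)-U_0(0)=J_t(\nabla U)+K_t(F/a)$.
\end{proof}

\begin{proof}[End of the proof of theorem \ref{th3}]
Let $\alpha_n=cn/R_n$, with $c$ chosen so that $\sum_{n\ge1}\alpha_n=1$. We place independent walls one after the other along the first axis, with one free sheet between two consecutive slabs. Each wall is the $n$-th wall of lemma \ref{lemwall} with probability $\alpha_n$. It is shifted in $t,x_2,\dots,x_d$ by an independent uniform element of its period cell.

By (\ref{par}), the mean spacing $\bar w=\sum_n\alpha_n(W_n+1)$ is finite. We can therefore take the version of this renewal sequence which is stationary in $x_1$. Its law is invariant under all space-time shifts. As a tower over an independent sequence, it is already ergodic under the shifts in $x_1$. So (\ref{hyp}) holds. By (W3) and (\ref{par}), for $q<q_-(d)$,
\[
\E\,T_e^q\le1+C\sum_n\alpha_n\tau_n^q\le1+C\sum_nnR_n^{q/q_-(d)-1}<\infty.
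\]

Now fix $n$. The walls of type $n$ have density $\alpha_n/\bar w$ along the first axis. We add up their functions $U$, subtracting $1$ for each wall located to the left of the origin, and we multiply the sum by $\bar w/\alpha_n$. We call the result $U^n$. We define $F^n$ as the sum of their fields $F$, multiplied by the same factor. Then $(a,\nabla U^n,F^n)$ is stationary, and $\nabla U^n$ and $F^n$ vanish on the edges of all other walls. By (W2) and lemma \ref{lemLZ},
\[
\E E^a|U^n_t(X_t)-U^n_0(0)|^2\le Ct\Big(\frac{\bar w}{\alpha_n}\Big)^2\frac{\alpha_n}{\bar wR_n}\le\frac{Ct}n.
\]
By the law of large numbers, there is an almost surely finite random variable $\xi_n$ such that $|U^n_t(x)-U^n_0(0)|\ge|x_1|/2-\xi_n$ for all $t$ and $x$. Chebyshev's inequality then gives, for every $\epsilon>0$,
\[
\limsup_{t\to\infty}\E P^a\big(|X_t\cdot\mathbf e_1|>\epsilon\sqrt t\big)\le\frac C{n\epsilon^2}.
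\]
Since $n$ is arbitrary, theorem \ref{th3} is proved.
\end{proof}

\begin{proof}[Proof of corollary \ref{cor}]
The quenched invariance principle implies the annealed one, and the conclusion of theorem \ref{th3} excludes both. The bounds therefore follow from theorems \ref{th2} and \ref{th3}. The other assertions follow from $2-2/(d+2)<2$, from $q_-(d)\to2$ as $d\to\infty$, and from $q_-(d)>1$ for $d\ge2$.
\end{proof}

\end{document}
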